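\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hp}{\mathsf{h}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\codd}{c_{\mathrm{odd}}}

\begin{document}
\title[Fifteen nodes and two-isogenies]{Fifteen nodes and geometric two-isogenies of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
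Clingher, Malmendier and Shaska described a geometric two-isogeny between double planes branched along six lines and K3 surfaces polarized by $H\oplus E_7(-1)\oplus E_7(-1)$. We extend it to K3 surfaces with fifteen nodes, of every degree. Each has a canonical van Geemen--Sarti partner, and these partners are exactly the K3 surfaces with a $D_{15}$ configuration. In degree $2d$ with $d\equiv1,2\bmod 4$ we obtain Weierstrass models with modular coefficients. The proof rests on a criterion for the existence of a two-isogeny in any Picard rank. It shows that every K3 surface of Picard rank at least sixteen has a partner, apart from one congruence class of discriminants in rank sixteen. It also shows that two-isogenies are always fiberwise in these ranks, but not in ranks ten to fifteen, and that thirteen nodes guarantee a partner while twelve do not.
\end{abstract}
\maketitle

\section{Introduction}

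This article concerns complex projective K3 surfaces that are rational double covers of one another. The basic example is the Kummer surface of an abelian surface together with its Shioda--Inose partner. Morrison \cite{Mo} proved that the partner is a double cover of the Kummer surface. Ma \cite{Ma}, extending a theorem of Shioda, found a double cover in the opposite direction. For special polarizations the two maps are known to be dual isogenies between elliptic fibrations \cite{CD,Ko,Sch}, that is,
\begin{equation}\label{eq:vgs}
\begin{aligned}
\X&:\quad y^2=x\big(x^2+B(t)\,x+A(t)\big),\\
\Y&:\quad Y^2=X\big(X^2-2B(t)\,X+B(t)^2-4A(t)\big),
\end{aligned}
\end{equation}
with $\deg B\le4$ and $\deg A\le8$. The deck transformations are then translations by sections of order two. They are called \emph{van Geemen--Sarti involutions} \cite{vGS}, and $\X$ and $\Y$ are called \emph{van Geemen--Sarti partners}.

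Kummer surfaces have Picard rank at least seventeen. Clingher and Doran \cite{CD} found a family of partners in rank sixteen: $\Y$ is a double plane branched along six lines, and $\X$ is polarized by $H\oplus E_7(-1)\oplus E_7(-1)$. Clingher, Malmendier and Shaska \cite{CMS} wrote this \emph{geometric two-isogeny} in the form \eqref{eq:vgs}, with five modular forms as coefficients. Clingher, Malmendier and Williams \cite{CMW} have since found modular equations of the same shape for finitely many polarizing lattices, down to rank thirteen. Other families with van Geemen--Sarti involutions appear in \cite{CoG,Ga}. Surfaces that both carry a symplectic involution and are quotients by one are studied in \cite{CaG}.

The six-line double plane has fifteen nodes and degree two. K3 surfaces with fifteen nodes form four-dimensional families in every degree $2d$; see \cite{GS}. Our main result, Theorem~\ref{thm:main}, extends the two-isogeny to all of them:
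\begin{quote}
\emph{Every K3 surface with fifteen disjoint smooth rational curves has a canonical van Geemen--Sarti partner. The partners obtained are exactly the K3 surfaces containing a configuration of type $D_{15}$.}
\end{quote}
No genericity is assumed, and Kummer surfaces of all polarizations are included. For $d\equiv1,2\bmod4$ the correspondence is one-to-one on surfaces of Picard rank sixteen, and we express the coefficients in \eqref{eq:vgs} through modular forms (Theorem~\ref{thm:modular}). The case $d=1$ is that of \cite{CD,CMS}.

This raises the question of which K3 surfaces belong to a geometric two-isogeny at all, where no elliptic fibration is assumed. Theorem~\ref{thm:criterion} answers it in every Picard rank $\rho$. It has the following sharp consequences (Theorems~\ref{thm:ranks}, \ref{thm:fewer} and \ref{thm:thirteen}).
\begin{enumerate}
\item Every K3 surface with $\rho\ge16$ has a van Geemen--Sarti partner, unless $\rho=16$ and its transcendental lattice has determinant $3$ modulo $8$.
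\item For $\rho\ge16$ both maps of every two-isogeny are fiberwise. This fails for each $\rho$ from $10$ to $15$, and for $\rho\le9$ there are no two-isogenies.
\item The correspondence between $n$ nodes and $D_n$ extends to $11\le n\le14$, and the two surfaces are always related by a dominant rational map. For none of these $n$ are they always related by a two-isogeny.
\item Thirteen disjoint smooth rational curves force the existence of some van Geemen--Sarti partner. Twelve do not.
\end{enumerate}

The method goes back to Morrison \cite{Mo} and to Nikulin's description of the transcendental lattice of a quotient \cite{N3}. We add a reduction of the embedding problem to quadratic spaces over finite fields. Rescaling a lattice and passing to its even sublattice is a device used by Dolgachev and Kond\=o \cite{DK} to compare moduli spaces. The modular forms in Theorem~\ref{thm:modular} are restrictions of those in \cite{CMW}. For $d\equiv0,3\bmod4$ we prove that a model \eqref{eq:vgs} exists, but we give no formula for its coefficients.

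The plan of the paper is as follows. Section~\ref{sec:pairs} attaches three numerical invariants to a pair of lattices and proves an embedding theorem. Section~\ref{sec:K3} uses them to characterize two-isogenies and van Geemen--Sarti involutions. Section~\ref{sec:nodes} constructs the partner of a nodal K3 surface. Section~\ref{sec:special} specializes to a fixed degree and to Kummer surfaces.

\section{Invariants of lattice pairs}\label{sec:pairs}

We write $H$ for the even unimodular lattice of signature $(1,1)$, and $A_n,D_n,E_n$ for the positive definite root lattices. The lattice $L(m)$ is $L$ with its form multiplied by $m$. The dual of $L$ is $L^\vee$, and $L^\ev$ is the sublattice of vectors of even square. The \emph{length} $\ell(L)$ is the least number of generators of $L^\vee/L$. A \emph{root} is a vector of square $-2$. We shall use two results of Nikulin \cite[Cor.~1.13.3, 1.13.5]{N2}: an even indefinite lattice $L$ is alone in its genus if $\rk L\ge\ell(L)+2$, and it contains $H$ if $\rk L\ge\ell(L)+3$.

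\subsection{Quadratic spaces over finite fields}
A \emph{quadratic space} is a finite-dimensional vector space over $\F_p$ with a quadratic form $q$, possibly degenerate. The prime $p=2$ is allowed, and a vector $x$ is \emph{isotropic} if $q(x)=0$. Let $\hp$ be the hyperbolic plane, with form $xy$. Over $\F_2$, let $\an$ be the anisotropic plane, and let $[0]$ and $[1]$ be the lines with forms $0$ and $x^2$. If $L$ is an even lattice, then $L/pL$ carries the form $x^2/2$.

\begin{definition}
For a quadratic space $V$, let $c(V)$ be the least $n$ for which there is an injective isometry $V\to\hp^n$.
\end{definition}

This number does not increase on passing to a subspace, and it is unchanged when the form is rescaled. It is computed as follows.

\begin{lemma}\label{lem:c}
If $V=\hp^w\oplus V'$ and $V'$ contains no hyperbolic plane, then $c(V)=\dim V-w$.
\end{lemma}
\begin{proof}
Choose a bilinear form $\beta$ on $V'$ with $\beta(x,x)=q(x)$. The map $x\mapsto(x,\beta(x,\cdot))$ embeds $V'$ into $V'\oplus V'^*\cong\hp^{\dim V'}$. Hence $c(V)\le\dim V-w$.

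Conversely, let $V\subset\hp^n$. By Witt's theorem $V'\subset\hp^{n-w}$. An isotropic vector of $V'$ is orthogonal to all of $V'$, since otherwise it lies in a hyperbolic plane. So the isotropic vectors form a subspace $R$, and $V'/R$ is an anisotropic subspace of $R^\perp/R\cong\hp^{n-w-\dim R}$. It meets a maximal isotropic subspace trivially. This gives $\dim V'\le n-w$.
\end{proof}

In particular $\frac12\dim V\le c(V)\le\dim V$. Suppose that the radical of $V$ contains no non-zero isotropic vector. Then $V'$ is anisotropic, so $\dim V'\le2$ and
\begin{equation}\label{eq:bound}
c(V)\le\tfrac12\dim V+1,\quad\text{with equality only if }\dim V'=2.
\end{equation}
We also need a standard form of Hensel's lemma.

\begin{lemma}\label{lem:hensel}
Let $L$ be a free $\Z_p$-module of finite rank with a $\Z_p$-valued quadratic form, and let $U$ be an even unimodular $\Z_p$-lattice with the form $x^2/2$. Every injective isometry $L/pL\to U/pU$ lifts to a primitive isometric embedding $L\to U$.
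\end{lemma}
\begin{proof}
Send a linear map $f\colon L\to U$ to the quadratic form $f(x)^2/2$. The differential at $f$ sends $g$ to the form $f(x)\cdot g(x)$. If $f$ is injective modulo $p$, then every bilinear form on $L/pL$ equals $f(x)\cdot g(y)$ for some $g$. The differential is therefore surjective modulo $p$.
\end{proof}

\subsection{Pairs and their embeddings}

\begin{definition}
A \emph{pair} $(P,Q)$ consists of two lattices of full rank in a non-degenerate rational quadratic space such that
\[
2Q\subset P\subset Q,\qquad P\cdot Q\subset\Z,\qquad P\text{ and }Q(2)\text{ are even.}
\]
It defines two quadratic spaces over $\F_2$, namely $V_0=P/2Q$ with the form $x^2/2$, and $V_1=Q/P$ with the form $y^2$. Its \emph{invariants} are
\[
c_0=c(V_0),\qquad c_1=c(V_1),\qquad \codd=\max_{p\ \mathrm{odd}}c(P/pP).
\]
\end{definition}

Since $\rk P=\dim V_0+\dim V_1$, we have
\begin{equation}\label{eq:rank}
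\rk P\le2c_0+2c_1.
\end{equation}
The \emph{dual pair} is $\big(Q(2),(\frac12P)(2)\big)$. Duality interchanges $V_0$ and $V_1$ and preserves $\codd$. A \emph{subpair} is obtained by intersecting $P$ and $Q$ with a non-degenerate rational subspace. Its spaces $V_0$, $V_1$ and $P/pP$ inject into those of the original pair, so none of the invariants increases.

For an even lattice $P$, let $R(P)$ be the space of isotropic vectors in the radical of $P/2P$. The pairs with first member $P$ correspond to the subspaces $R\subset R(P)$, through $R=2Q/2P$. In these terms
\begin{equation}\label{eq:R}
V_0=(P/2P)/R,\qquad V_1\cong(R,\ x^2/4).
\end{equation}

Now set
\[
K=H^{3}\oplus E_8(-2).
\]
Then $(K,K^\vee)$ is a pair with $V_0=\hp^3$ and $V_1=\hp^4$, and $K/pK=\hp^7$ for odd $p$. Its subpairs can be recognized from their invariants.

\begin{proposition}\label{prop:embed}
A pair of signature $(t_+,t_-)$ with $t_+\le3$ and $t_-\le11$ is isomorphic to a subpair of $(K,K^\vee)$ if and only if
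\begin{equation}\label{eq:347}
c_0\le3,\qquad c_1\le4,\qquad \codd\le7.
\end{equation}
\end{proposition}
\begin{proof}
Necessity was noted above. Assume \eqref{eq:347}. For odd $p$, Lemma~\ref{lem:hensel} gives a primitive embedding $P\otimes\Z_p\to K\otimes\Z_p$.

Over $\Z_2$, write $K=U_0\oplus U_1(2)$ with $U_0=H^3$ and $U_1=E_8(-1)$. Choose a basis $x_i,y_j$ of $Q$ such that $x_i,2y_j$ is a basis of $P$. The $x_i$ give a basis of $V_0$, and the $y_j$ give a basis of $V_1$. Since $c_0\le3$, Lemma~\ref{lem:hensel} provides $\xi_i\in U_0$, independent modulo $2$, with the same Gram matrix as the $x_i$. As $U_0$ is unimodular, there are $\zeta_j\in U_0$ with $\zeta_j\cdot\xi_i=y_j\cdot x_i$. The matrix
\[
2\,y_j\cdot y_k-2\,\zeta_j\cdot\zeta_k
\]
is even, and its quadratic form reduces modulo $2$ to that of $V_1$. Since $c_1\le4$, it is the Gram matrix of vectors $\eta_j\in U_1$ that are independent modulo $2$. The map
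\[
x_i\mapsto(\xi_i,0),\qquad y_j\mapsto(\zeta_j,\tfrac12\eta_j)
\]
is an isometry. It sends $P$ into $K$ and $Q$ into $K^\vee$, and it is injective on $V_0$ and on $V_1$. Hence it is injective on $P/2P$ and on $Q/2Q$, so both images are primitive.

By the Hasse--Minkowski theorem we may now regard $P\otimes\Q$ as a subspace of $K\otimes\Q$. By Witt's theorem, the embedding constructed at $p$ is the restriction of an isometry $g_p$ of $K\otimes\Q_p$. For almost all $p$ the given inclusion is already primitive, and there we take $g_p=1$. Let $K'$ be the lattice with completions $g_p^{-1}(K\otimes\Z_p)$. Then $(P,Q)$ is a subpair of $(K',K'^\vee)$. Finally $K'\cong K$, because $K$ is alone in its genus.
\end{proof}

\section{K3 surfaces associated with lattice pairs}\label{sec:K3}

All K3 surfaces are complex and projective. We denote the K3 lattice by $\Lambda$ and the transcendental lattice of $\X$ by $T_\X$. The \emph{Weyl group} is generated by the reflections in the roots of $\NS(\X)$. It acts trivially on $T_\X$. We use the Torelli theorem and the surjectivity of the period map as in \cite{Hu}.

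\subsection{Maps of degree two}
Let $\Phi\colon\X\dashrightarrow\Y$ be a rational map of degree two between K3 surfaces. Its deck transformation $\jmath$ is a symplectic involution, and $\Y$ is the minimal resolution of $\X/\jmath$. Let $N^\perp\subset H^2(\Y,\Z)$ be the orthogonal complement of the eight exceptional curves. By \cite[\S1]{vGS}, the invariant and anti-invariant lattices of $\jmath$ are isomorphic to $K$ and $E_8(-2)$. Moreover,
\begin{equation}\label{eq:pull}
\Phi^*N^\perp=2K^\vee,\qquad \Phi_*\Phi^*=2\ \text{ on }N^\perp,
\end{equation}
and $\Phi^*$ doubles the form on $N^\perp$. Therefore
\[
(P,Q)=\big(T_\X,\tfrac12\Phi^*T_\Y\big)=\big(T_\X,\Phi_*^{-1}T_\Y\big)
\]
is a subpair of $(K,K^\vee)$, and $Q(2)\cong T_\Y$. Here $\Phi_*$ is regarded as an isomorphism $T_\X\otimes\Q\to T_\Y\otimes\Q$. We call $(P,Q)$ the \emph{pair of $\Phi$}. From now on $K\subset\Lambda$ denotes the invariant lattice of a symplectic involution.

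\begin{lemma}\label{lem:unique}
Suppose that $\rk T_\X\le10$, or that $T_\X$ embeds primitively into $K$. Then the primitive embedding of $T_\X$ into $\Lambda$ is unique up to isometries of $\Lambda$. Consequently every Hodge isometry $T_\X\to T_{\X'}$ is induced, up to sign, by an isomorphism.
\end{lemma}
\begin{proof}
Let $S$ be the orthogonal complement of some primitive embedding. By \cite[Thm.~1.14.4]{N2}, uniqueness holds under two conditions. At each odd prime, the length of $S$ must be at most $\rk S-2$. If the length at $2$ equals $\rk S$, the discriminant form must split off that of $H(2)$ or $D_4$.

If $\rk T_\X\le10$, then $\ell(S)\le10\le\rk S-2$. If $T_\X\subset K$, then $S$ contains $E_8(-2)$, which gives the first condition. When the length at $2$ equals $\rk S$, all products in $S$ are even. Then $E_8(-2)$ is an orthogonal summand of $S$, which gives the second condition.

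A Hodge isometry of transcendental lattices thus extends to second cohomology. Up to sign and the Weyl group it preserves the ample cone, and the Torelli theorem applies.
\end{proof}

\begin{proposition}\label{prop:degree2}
Let $\X$ have Picard rank at least nine. A pair $(T_\X,Q)$ is the pair of a map of degree two from $\X$ to some K3 surface if and only if it satisfies \eqref{eq:347}.
\end{proposition}
\begin{proof}
Necessity has been shown. Conversely, Proposition~\ref{prop:embed} makes $(T_\X,Q)$ a subpair of $(K,K^\vee)$. By Lemma~\ref{lem:unique} the embedding $T_\X\subset K\subset\Lambda$ extends to a marking of $\X$. The involution of $\Lambda$ with invariant lattice $K$ is then a Hodge isometry. Since $E_8(-2)$ has no roots, a general positive class of $K\cap\NS(\X)$ is orthogonal to no root of $\NS(\X)$. After changing the marking by the Weyl group, the involution fixes an ample class. It is therefore induced by a symplectic involution, whose quotient map has the given pair.
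\end{proof}

\subsection{Geometric two-isogenies}

\begin{definition}
A \emph{geometric two-isogeny} consists of rational maps $\Phi\colon\X\dashrightarrow\Y$ and $\Psi\colon\Y\dashrightarrow\X$ of degree two such that $\Psi_*\Phi_*=\pm2$ on $T_\X$. A map of degree two is \emph{fiberwise} if its deck transformation is a van Geemen--Sarti involution.
\end{definition}

The dual isogenies between the surfaces \eqref{eq:vgs} form a geometric two-isogeny. The condition on $\Psi_*\Phi_*$ is automatic when all Hodge endomorphisms of $T_\X$ are scalars. The general criterion reads as follows.

\begin{theorem}\label{thm:criterion}
Let $\phi\colon T_\X\to T_\Y$ be a morphism of Hodge structures with finite cokernel such that $\phi(x)^2=2x^2$. There is a geometric two-isogeny with $\Phi_*=\pm\phi$ if and only if $(T_\X,\phi^{-1}T_\Y)$ is a pair and
\begin{equation}\label{eq:337}
c_0\le3,\qquad c_1\le3,\qquad\codd\le7.
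\end{equation}
\end{theorem}
\begin{proof}
In a two-isogeny $\Psi_*=\pm2\phi^{-1}$, so the pair of $\Psi$ is dual to the pair of $\Phi$. Both satisfy \eqref{eq:347}, and this gives \eqref{eq:337}.

Conversely, assume \eqref{eq:337}. Then $\rk T_\X\le12$ by \eqref{eq:rank}. The pair and its dual satisfy \eqref{eq:347}, so $T_\X$ and $T_\Y$ embed primitively into $K$. Proposition~\ref{prop:degree2} gives $\Phi'\colon\X\dashrightarrow\Y'$ such that $\phi\circ(\Phi'_*)^{-1}\colon T_{\Y'}\to T_\Y$ is a Hodge isometry. By Lemma~\ref{lem:unique} we obtain $\Phi\colon\X\dashrightarrow\Y$ with $\Phi_*=\pm\phi$. The same argument for $2\phi^{-1}$ gives $\Psi$.
\end{proof}

Whether the maps are fiberwise is decided at the odd primes.

\begin{theorem}\label{thm:fiberwise}
A map $\Phi\colon\X\dashrightarrow\Y$ of degree two is fiberwise if and only if its pair satisfies $c_1\le3$ and $\codd\le6$.
\end{theorem}
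\begin{proof}
Let $(P,Q)\subset(K,K^\vee)$ be the pair of $\Phi$, and put
\[
S=(K^\vee\cap P^\perp)(2)\cong N^\perp\cap\NS(\Y).
\]
Suppose that $\Phi$ is fiberwise. The zero section and a general fiber avoid the fixed points of $\jmath$. Their images span a copy of $H$ in $S$. Thus $V_1\subset\hp^4$ and each $P/pP\subset\hp^7$ are orthogonal to a hyperbolic plane. This gives $c_1\le3$ and $\codd\le6$.

Now assume these inequalities. We first show that $S$ contains $H$. Since $\rk P\le12$, the lattice $S$ is indefinite. For odd $p$, the space $S/pS$ is, up to scaling, the orthogonal complement of $P/pP$ in $\hp^7$. By Witt's theorem it contains a hyperbolic plane.

In the same way, the orthogonal complement of $V_1$ in $K^\vee/K$ contains a hyperbolic plane. Let $z\in K^\vee$ represent a class in this complement, so that $z\cdot Q\subset\Z$. As $Q$ is primitive in $K^\vee$, the map $K\to\operatorname{Hom}(Q,\Z)$ is onto. We can therefore change $z$ by an element of $K$ to make it orthogonal to $Q$. Hence $S/2S$ also contains a hyperbolic plane.

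By Lemma~\ref{lem:hensel}, $S$ contains $H$ over every $\Z_p$. The last paragraph of the proof of Proposition~\ref{prop:embed} shows that some lattice in the genus of $S$ contains $H$. Such a lattice has the form $H\oplus S'$ and is alone in its genus. So $H\subset S$.

We have found isotropic $z_1,z_2\in K^\vee\cap P^\perp$ with $z_1\cdot z_2=\frac12$. Put $f=2z_1\in K\cap\NS(\X)$, with signs chosen so that $f$ lies in the closure of the positive cone. The orthogonal projection $H^2(\X,\Z)\to K^\vee$ is onto. A preimage of $z_2$ lies in $\NS(\X)$ and has product $1$ with $f$.

Next we make $f$ nef. Let $\kappa$ be a $\jmath$-invariant ample class, and put $\kappa_\lambda=\kappa+\lambda f$ for $\lambda>0$. A root $r\in\NS(\X)$ orthogonal to $\kappa_\lambda$ has $r\cdot f\ne0$. The Cauchy--Schwarz inequality in $\kappa_\lambda^\perp$ then gives
\[
1\le(r\cdot f)^2\le2(\kappa\cdot f)^2/\kappa_\lambda^2,
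\]
which is false for large $\lambda$. So for large $\lambda$ the classes $\kappa_\lambda$ lie in a single Weyl chamber. This chamber is $\jmath$-invariant and has $f$ in its closure. The element $w$ of the Weyl group that takes it to the ample cone is unique, so $w$ commutes with $\jmath^*$. Replacing $f$ by $wf$, we may assume that $f$ is nef.

Now $f$ defines a $\jmath$-invariant elliptic fibration with a section. Since $f\in2K^\vee$, the class $\Phi_*f$ is divisible by two, by \eqref{eq:pull}. If $\jmath$ acted non-trivially on the base, a general fiber would map isomorphically onto a smooth genus-one curve in $\Y$. The class of such a curve is primitive, a contradiction. Hence $\jmath$ preserves each fiber. Being symplectic, it is the translation by a section of order two.
\end{proof}

\subsection{Dependence on the Picard rank}

\begin{theorem}\label{thm:ranks}
Let $\rho$ denote the Picard rank.
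\begin{enumerate}
\item A K3 surface $\X$ with $\rho\ge16$ has a van Geemen--Sarti partner, unless $\rho=16$ and $\det T_\X\equiv3\bmod8$. In that case it has no symplectic involution.
\item If $\rho\ge16$, both maps of every geometric two-isogeny are fiberwise.
\item For each $10\le\rho\le15$ there are geometric two-isogenies between surfaces that have no van Geemen--Sarti involution. For $\rho=10$ there are infinitely many ten-dimensional families of them.
\item There is no geometric two-isogeny with $\rho\le9$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (4) follows from \eqref{eq:rank} and \eqref{eq:337}. If $\rho\ge16$, then $\codd\le\rk T_\X\le6$, and (2) follows from Theorems~\ref{thm:criterion} and \ref{thm:fiberwise}.

For (1), put $P=T_\X$. By Proposition~\ref{prop:degree2} and Theorem~\ref{thm:fiberwise}, it suffices to choose $R$ in \eqref{eq:R} with $c_0,c_1\le3$. If $\dim R(P)\ge3$, take any $R$ of dimension three. Then $V_0$ and $V_1$ have dimension at most three. Otherwise take $R=R(P)$, so that $c_1\le2$. By \eqref{eq:bound} we have $c_0\le3$, unless $P/2P\cong\hp^2\oplus\an$. This last condition means that $P\otimes\Z_2\cong H^2\oplus A_2$, or equivalently that $\rk P=6$ and $\det P\equiv3\bmod8$. In that case the only pair has $c_0=4$, so there is no symplectic involution.

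For (3), let $\Delta\equiv1\bmod8$ be positive and not a square. Let $S$ be the even lattice with quadratic form $x^2+xy+\frac{1-\Delta}4y^2$. It has signature $(1,1)$ and does not represent zero. The pair $(S(2),\frac12S(2))$ has $V_0=0$ and $V_1=\hp$, so it is a subpair of $(K,K^\vee)$. Let $(P,Q)$ be the orthogonal subpair. It has signature $(2,10)$, and the odd part of $\det P$ is $\Delta$. Its space $V_1$ is orthogonal to a hyperbolic plane in $\hp^4$, so \eqref{eq:337} holds.

By Proposition~\ref{prop:embed}, both $P$ and $Q(2)$ are primitive sublattices of $\Lambda$. A very general period therefore gives surfaces with $T_\X=P$ and $T_\Y=Q(2)$. They are two-isogenous by Theorem~\ref{thm:criterion}. For any symplectic involution of $\X$, Witt's theorem identifies the invariant part of $\NS(\X)\otimes\Q$ with $S(2)\otimes\Q$. So no such involution preserves a genus-one fibration. By Theorem~\ref{thm:fiberwise}, $c(P/pP)=7$ for some odd $p$.

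Write $P/pP=\hp^5\oplus V'$ as in Lemma~\ref{lem:c}, and let $7\le t\le12$. Replace $12-t$ of the hyperbolic planes by isotropic lines in them. This gives a subspace $U$ with $\dim U=t$ and $c(U)=7$. By weak approximation on the Grassmannian, there is a subpair of $(P,Q)$ of signature $(2,t-2)$ that reduces to $U$ modulo $p$. It satisfies \eqref{eq:337} with $\codd=7$. As above it yields two-isogenous surfaces of Picard rank $22-t$. By Theorem~\ref{thm:fiberwise} neither has a van Geemen--Sarti involution.
\end{proof}

\section{The van Geemen--Sarti partner of a nodal K3 surface}\label{sec:nodes}

Throughout this section $11\le n\le15$ and $k=16-n$. We put
\[
I_n=H^3\oplus\langle-1\rangle^{k},
\]
the odd unimodular lattice of signature $(3,19-n)$. A Hodge structure of K3 type on $I_n$ is called \emph{projective} if it has an integral $(1,1)$-class of positive square. Two kinds of configurations give rise to such Hodge structures.

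\subsection{Two kinds of configurations}
Let $E=\{E_1,\dots,E_n\}$ be a set of disjoint smooth rational curves on a K3 surface $\Y$. Let $M$ be the primitive closure of their span. The subsets of $E$ whose sum is divisible by two form a binary code $\mathcal C\subset\F_2^n$. We call $E$ \emph{regular} if $\dim\mathcal C=n-11$. The next lemma is well known; compare \cite{N1,GS}.

\begin{lemma}\label{lem:code}
Regular configurations exist for each $n$, and for $n\ge13$ every configuration is regular. For $n=15$ the coordinates on $\mathcal C$ are its fifteen non-zero linear forms. If $E$ is regular, then
\[
I(\Y,E):=M^\perp(\tfrac12)\cong I_n.
\]
\end{lemma}
\begin{proof}
Put $r=\dim\mathcal C$. The discriminant groups of $M$ and $M^\perp$ are isomorphic to $\mathcal C^\perp/\mathcal C\cong\F_2^{n-2r}$. Hence $n-2r\le22-n$, that is, $r\ge n-11$. In case of equality $M^\perp(\frac12)$ is integral and unimodular. It is odd, because its signature $n-16$ is not divisible by eight.

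By \cite{N1}, every non-zero word of $\mathcal C$ has weight eight, since $n<16$. If the support of $\mathcal C$ has $s$ elements, adding up the weights gives $2^{r-1}s=8(2^r-1)$. So $r\le4$, and $s=8,12,14,15$ for $r=1,2,3,4$. Thus $r=n-11$ when $n\ge13$.

Let $n=15$. No two coordinates agree on $\mathcal C$, for their common kernel would have dimension three and support of size at most thirteen. The double plane branched along six lines is an example with $n=15$. Omitting $15-n$ curves with linearly independent coordinates gives regular examples for the other $n$.
\end{proof}

Now let $D$ be a configuration of smooth rational curves of type $D_n$ on a K3 surface $\X$. Its span $D_n(-1)$ has no proper even overlattice, so it is primitive. The inclusion $D_n\subset\Z^n$ distinguishes a class of order two and odd square in $D_n^\vee/D_n$. The corresponding class in the discriminant group of $D^\perp$ defines an odd unimodular overlattice
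\[
I(\X,D)\cong I_n,\qquad I(\X,D)^\ev=D^\perp.
\]

\begin{proposition}\label{prop:torelli}
Let $I$ be the lattice $I_n$ with a projective Hodge structure.
\begin{enumerate}
\item Up to isomorphism there is exactly one $(\X,D)$ such that $I(\X,D)$ is Hodge isometric to $I$.
\item There is a regular $(\Y,E)$ such that $I(\Y,E)$ is Hodge isometric to $I$. The surface $\Y$ is unique. For $n=15$ there are at most two such $(\Y,E)$ up to isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma\subset\Lambda$ be either the lattice $M$ of a regular configuration, or the standard $D_n(-1)$ in $\Lambda\cong H^3\oplus D_{16}^+(-1)$. The Hodge structure on $I$ gives one on $\Sigma^\perp$, and so a marked K3 surface. The hyperplanes orthogonal to the algebraic roots outside $\Sigma$ divide the positive cone of $\Sigma^\perp\cap\NS$ into chambers. Changing the marking by a sign and by the Weyl group, we can make any given chamber nef. The curves orthogonal to it then form a system of simple roots of $\Sigma$. The only roots of $M$ are the $\pm E_i$, so this proves existence in both cases. The surface $\Y$ is unique by Lemma~\ref{lem:unique}.

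Every configuration with the given $\Sigma\subset\Lambda$ and period arises from a chamber, namely the one containing the projection of an ample class to $\Sigma^\perp$. By the Torelli theorem the chamber determines the surface with its configuration. We claim that the chamber is irrelevant if $\Sigma=D_n(-1)$, or if $\Sigma=M$ and $n=15$. It suffices to show that the reflection in each wall is induced by an element of the Weyl group that preserves $\Sigma$. Let $r$ be a root defining a wall. Then $\Sigma+\Z r$ is negative definite.

In the first case this lattice has type $D_n\oplus A_1$ or $D_{n+1}$. We take the reflection in $r$, or the change of sign of the first and last coordinates of $D_{n+1}$, respectively.

In the second case $r\cdot E_i\in\{0,\pm1\}$. Let $j$ be the number of non-zero products. The projection $r'$ of $r$ to $M^\perp\otimes\Q$ has square $-2+j/2<0$, so $j\le3$. Modulo two the products form a word of $\mathcal C^\perp$, so $j\ne1,2$ by Lemma~\ref{lem:code}. Thus $r'$ or $2r'$ is a root of $M^\perp$, and we take the reflection in it. The claim follows.

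It remains to count the ways of gluing $\Sigma$ to $\Sigma^\perp$. An automorphism of $D_n^\vee/D_n$ that fixes the distinguished class is trivial or is induced by changing the sign of one coordinate. This proves (1).

For $n=15$, all the lattices $M$ are isomorphic by Lemma~\ref{lem:code}. Up to sign, their discriminant form is that of $H(2)^3\oplus\langle-2\rangle$. Its classes of integral square form a non-degenerate subspace $\hp^3$ of index two. So its orthogonal group is $\mathrm O_6^+(\F_2)$, of order $40320$. The simple group $\mathrm{GL}_4(\F_2)$, of order $20160$, acts on $M$ by permuting the $E_i$. It acts non-trivially, hence faithfully, on $\mathcal C^\perp/\mathcal C$, because the words of weight three are distinct modulo $\mathcal C$. Therefore there are at most two gluings.
\end{proof}

\begin{definition}
The \emph{partner} of a regular $(\Y,E)$ is the unique $(\X,D)$ for which $I(\X,D)$ and $I(\Y,E)$ are Hodge isometric.
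\end{definition}

Let $(P,Q)$ be the subpair of $(I_n^\ev,I_n)$ cut out by the transcendental subspace. Then $T_\X=P$ and $T_\Y=Q(2)$. In other words,
\begin{equation}\label{eq:T}
T_\X(2)\cong\{v\in T_\Y:\ v^2\equiv0\bmod4\}.
\end{equation}
Let $\mathsf e_k\subset\F_2^k$ be the space of vectors of even weight, with half the weight as quadratic form. Thus $\mathsf e_1=0$, $\mathsf e_2=[1]$, $\mathsf e_3=\an$ and $\mathsf e_4=\an\oplus[0]$. The pair $(I_n^\ev,I_n)$ has
\begin{equation}\label{eq:In}
V_0=\hp^3\oplus\mathsf e_k,\qquad V_1=[1],\qquad\codd\le6,
\end{equation}
where the inequality comes from \eqref{eq:bound}.

\subsection{Fifteen nodes}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Y$ be a K3 surface with a set $E$ of fifteen disjoint smooth rational curves, and let $(\X,D)$ be its partner.
\begin{enumerate}
\item The surfaces $\X$ and $\Y$ are van Geemen--Sarti partners. They have Weierstrass models \eqref{eq:vgs} such that the isogeny $\X\dashrightarrow\Y$ induces the Hodge isometry \eqref{eq:T}.
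\item Every K3 surface with a $D_{15}$ configuration is the partner of one or two $(\Y,E)$, and it determines the surface $\Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
The configuration is regular by Lemma~\ref{lem:code}, and (2) is Proposition~\ref{prop:torelli}. Since $k=1$, \eqref{eq:In} shows that $(P,Q)$ has $c_0\le3$, $c_1\le1$ and $\codd\le6$. By Theorem~\ref{thm:criterion}, the inclusion $P\subset Q$ is induced up to sign by a map $\X\dashrightarrow\Y$ of degree two. By Theorem~\ref{thm:fiberwise} this map is fiberwise. Placing the section of order two at $(x,y)=(0,0)$ gives \eqref{eq:vgs}. The sign is corrected by the involution $y\mapsto-y$.
\end{proof}

\subsection{Fewer nodes}
Below fifteen nodes, a map in one direction survives.

\begin{theorem}\label{thm:fewer}
Let $(\X,D)$ be the partner of a regular $(\Y,E)$ with $11\le n\le14$.
\begin{enumerate}
\item There is a dominant rational map $\Y\dashrightarrow\X$. Its degree is $2$ for $n=14$, divides $8$ for $n=13$, and divides $32$ for $n=11,12$.
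\item For each $n\le14$ there are examples with no map $\X\dashrightarrow\Y$ of degree two. For $n\le13$ these examples also have no map $\Y\dashrightarrow\X$ of degree two.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We choose a subspace $U\subset\hp^3\oplus\mathsf e_k$ with $c(U)\le4$. For $k\le4$ take the sum of $\hp^3$ and a line in $\mathsf e_k$. For $k=5$ take the sum of $\hp^3$ and the hyperbolic plane spanned by $(1,1,1,1,0)$ and $(0,1,1,1,1)$. The codimension $j$ of $U$ is $0,1,2,2$ for $k=2,3,4,5$.

Let $L\subset I_n^\ev$ be the preimage of $U$. The dual of the pair $(L,I_n)$ has $c_0\le j+1\le3$, $c_1\le4$ and $\codd\le6$. By Proposition~\ref{prop:degree2}, $\Y$ maps with degree two to a K3 surface with transcendental lattice $L\cap P$. We connect $L$ to $I_n^\ev$ by $j$ inclusions of index two and intersect them with $P$. Each resulting lattice has rank at most ten, so it is the transcendental lattice of a unique K3 surface \cite[Cor.~2.10]{Mo}. It remains to realize each proper inclusion by a map of degree four.

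The target of such a step has transcendental lattice $L'\cap P$, where $L'$ has index at most four in $I_n$. Thus $\ell(L')\le4$. Let $h$ be an integral $(1,1)$-class of positive square. The lattice $L'\cap h^\perp$ has rank at most ten and length at most five. It embeds primitively into $\Lambda$, with a complement of rank at least twelve and the same length. This complement contains $H$. By Lemma~\ref{lem:unique} the target therefore has an elliptic fibration with a section.

For such a fibration, with transcendental lattice $T$, the Tate--Shafarevich group is $\operatorname{Hom}(T,\Q/\Z)$. The torsor with class $\alpha$ is a K3 surface with transcendental lattice $\ker\alpha$; see \cite[Ch.~11, \S5]{Hu}. If $\alpha$ has order two, fiberwise doubling maps the torsor to the given surface with degree four. This is the required map.

(2) Take a primitive $h$ of square four in a summand $H$ of $I_n$, and a very general period in $h^\perp$. Then
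\begin{equation}\label{eq:example}
Q=H^2\oplus\langle-4\rangle\oplus\langle-1\rangle^k,\qquad P/2Q=\hp^2\oplus[0]\oplus\mathsf e_k.
\end{equation}
By Lemma~\ref{lem:c}, $c_0\ge4$ for $k\ge2$, and $c_0\ge5$ for $k\ge3$. All Hodge endomorphisms of $P$ are scalars. So a map $\X\dashrightarrow\Y$ of degree two would have the pair $(P,Q)$, and a map $\Y\dashrightarrow\X$ of degree two would have the dual pair. The assertion follows from \eqref{eq:347}.
\end{proof}

We do not know whether $32$ can be lowered. If the partner is not prescribed, the optimal number of nodes is thirteen.

\begin{theorem}\label{thm:thirteen}
Every K3 surface with thirteen disjoint smooth rational curves has a van Geemen--Sarti involution. There are K3 surfaces with twelve such curves that belong to no geometric two-isogeny.
\end{theorem}
\begin{proof}
For thirteen curves, Lemma~\ref{lem:code} gives $M^\perp=H(2)^3\oplus\langle-2\rangle^3$. Together with the overlattice $\frac12H(2)^3\oplus\langle-2\rangle^3$ it forms a pair with $\dim V_0=3$, $V_1=\hp^3$ and $\codd=5$. Apply Proposition~\ref{prop:degree2} and Theorem~\ref{thm:fiberwise} to its transcendental subpair.

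For twelve curves take \eqref{eq:example} with $k=4$. Then $T_\Y=Q(2)$ has rank nine. Suppose that a pair with first member $T_\Y$ satisfies \eqref{eq:337}. All products in $T_\Y$ are even, so $V_0$ contains no hyperbolic plane and $\dim V_0\le3$. Hence $\dim V_1\ge6$, which forces $V_1\cong\hp^3$. By \eqref{eq:R}, however, $V_1$ is a subspace of
\[
R(T_\Y)=Q^\ev/2Q=\hp^2\oplus\an\oplus[0]^2.
\]
This space does not contain $\hp^3$, since its quotient by the radical is $\hp^2\oplus\an\not\cong\hp^3$.
\end{proof}

\section{Specialization to a fixed degree and to Kummer surfaces}\label{sec:special}

Let $n=15$, and suppose first that $\Y$ has Picard rank sixteen. The integral $(1,1)$-classes of $I(\Y,E)$ are the multiples of a primitive vector $h$. We put $d=h^2$ and call $2d$ the \emph{degree} of $(\Y,E)$. The vector $h$ is \emph{characteristic} if $h\cdot x\equiv x^2\bmod2$ for all $x$. This forces $d\equiv7\bmod8$. Let $\delta\in\{0,1\}$ be the parity of $d$, and put
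\[
L_d=\begin{pmatrix}2&\delta\\ \delta&(d+\delta)/2\end{pmatrix},\qquad
L_d'=\begin{pmatrix}4&1\\1&(d+1)/4\end{pmatrix}.
\]

\begin{lemma}\label{lem:degree}
If $h$ is not characteristic, then
\[
T_\Y\cong H(2)^2\oplus\langle-2\rangle\oplus\langle-2d\rangle,\qquad T_\X\cong H^2\oplus L_d(-2).
\]
This case occurs for every $d\ge1$. If $h$ is characteristic, then $T_\X\cong H^2\oplus L'_d(-1)$ and $T_\Y\cong T_\X(2)$.
\end{lemma}
\begin{proof}
By Wall \cite{Wa}, a primitive vector of $I_{15}$ is determined up to isometry by its square and by whether it is characteristic. Let $e,f$ be the standard basis of a summand $H$, and let $g$ generate $\langle-1\rangle$.

In the first case we may take $h=e+\frac{d+\delta}2f+\delta g$. Its complement in $\langle e,f,g\rangle$ has determinant $d$ and contains the vector $\delta f+g$ of square $-1$. So it is $\langle-1\rangle\oplus\langle-d\rangle$, whose even sublattice is $L_d(-2)$.

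In the second case we may take $h=2e+\frac{d+1}4f+g$. Its complement in $\langle e,f,g\rangle$ has the basis $f+2g$, $\frac{d+1}8f-e$, and is the even lattice $L_d'(-1)$.
\end{proof}

We recall the result of Clingher, Malmendier and Williams that we need \cite[Thm.~1.2]{CMW}. There are modular forms $a_4,a_6,b_4,b_6,\dots,b_{12}$ for $\mathrm O^+(H^2\oplus A_1(-1)^4)$, of the weights indicated, with the following property. The K3 surface with period $Z$ is given by the first equation in \eqref{eq:vgs}, where
\begin{equation}\label{eq:AB}
\begin{aligned}
B(t)&=t^3+a_4(Z)\,t+a_6(Z),\\
A(t)&=b_4(Z)\,t^4+b_6(Z)\,t^3+b_8(Z)\,t^2+b_{10}(Z)\,t+b_{12}(Z).
\end{aligned}
\end{equation}
These forms are determined in \cite{CMW} in terms of Eisenstein series and theta lifts.

Let $d\equiv1,2\bmod4$. By the three-square theorem of Legendre and Gauss, $d=k_1^2+k_2^2+k_3^2$ with $\gcd(k_1,k_2,k_3)=1$. We order the $k_i$ so that $k_2\equiv k_3\bmod2$. Then $k_1\equiv\delta\bmod 2$, and the vectors
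\[
v_1=(1,1,0,0),\qquad v_2=\tfrac12(\delta+k_1,\ \delta-k_1,\ k_2+k_3,\ k_2-k_3)
\]
lie in $\Z^4$ and have Gram matrix $L_d$. Their span is primitive, because the image of $v_2$ in $\Z^4/\Z v_1\cong\Z^3$ is the primitive vector $(k_1,\frac{k_2+k_3}2,\frac{k_2-k_3}2)$. We obtain a primitive embedding
\begin{equation}\label{eq:iota}
H^2\oplus L_d(-2)\hookrightarrow H^2\oplus A_1(-1)^4.
\end{equation}
Restrict the $a_i$ and $b_i$ to the four-dimensional domain of the smaller lattice. The restrictions are modular forms for its discriminant kernel, since each element of that group extends by the identity on the complement.

\begin{theorem}\label{thm:modular}
Let $d\equiv1,2\bmod4$. Passing to the partner is a bijection between the isomorphism classes of
\begin{enumerate}
\item[(a)] K3 surfaces $\Y$ of Picard rank sixteen that admit a configuration of fifteen disjoint smooth rational curves of degree $2d$, and
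\item[(b)] K3 surfaces $\X$ with $T_\X\cong H^2\oplus L_d(-2)$.
\end{enumerate}
If $Z$ is the image of the period of $\X$ under \eqref{eq:iota}, then $\X$ and $\Y$ are given by \eqref{eq:vgs} with the coefficients \eqref{eq:AB}.
\end{theorem}
\begin{proof}
By \eqref{eq:T} and Lemma~\ref{lem:unique}, $\X$ depends only on $\Y$. Every surface in (b) occurs, by Lemma~\ref{lem:degree} and Proposition~\ref{prop:torelli}.

The integer $(d+\delta)/2$ is odd. Hence $T_\X/2T_\X=\hp^2\oplus[0]\oplus[1]$. This space has $c=4$, and $R(T_\X)$ is a line. By \eqref{eq:R}, only one pair with first member $T_\X$ has $c_0\le3$. So by Lemma~\ref{lem:unique}, $\Y$ is the only K3 surface to which $\X$ maps with degree two. This proves injectivity.

The first equation in \eqref{eq:vgs} defines $\X$ by the result quoted above. The second defines a K3 surface to which $\X$ maps with degree two. That surface is therefore $\Y$.
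\end{proof}

\begin{remark}
For $d=1$ we have $T_\X\cong H^2\oplus\langle-2\rangle^2$ and $\NS(\X)\cong H\oplus E_7(-1)\oplus E_7(-1)$. Since $\X$ has only one K3 quotient of degree two, $\Y$ is the six-line double plane of \cite{CD,CMS}. The next case, $d=2$, is that of quartic surfaces with fifteen nodes.
\end{remark}

We close by adding a sixteenth node. The result refines the sandwich theorem of \cite{Ma}, and it extends the fiberwise isogenies of \cite{CD,Ko,Sch} to all polarizations.

\begin{corollary}
Let $\mathcal A$ be any abelian surface, and let $\X$ be the K3 surface with $T_\X\cong T_{\mathcal A}$. Then $\X$ and $\operatorname{Kum}(\mathcal A)$ are van Geemen--Sarti partners, and the isogeny induces a Hodge isometry $T_\X(2)\cong T_{\operatorname{Kum}(\mathcal A)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to fifteen of the sixteen exceptional curves on $\Y=\operatorname{Kum}(\mathcal A)$. Since $T_\Y\cong T_{\mathcal A}(2)$ and $T_{\mathcal A}$ is even, the right side of \eqref{eq:T} is all of $T_\Y$.
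\end{proof}

\end{document}
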